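\documentclass{amsart}

\usepackage{amsmath,amssymb,amsthm}
\usepackage{enumitem}
\usepackage{hyperref}

\numberwithin{equation}{section}

\newtheorem{theorem}{Theorem}[section]
\newtheorem*{maintheorem}{Main Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{proposition}[theorem]{Proposition}

\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}

\newcommand{\Z}{\mathbb{Z}}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\cS}{\mathcal{S}}
\newcommand{\wt}[1]{\widetilde{#1}}
\newcommand{\csi}{\mathbin{\natural}}
\newcommand{\cs}{\mathbin{\#}}
\DeclareMathOperator{\Int}{Int}

\begin{document}
\title[Connected sum at infinity and contractible manifolds]{Connected sum at infinity, contractible manifolds, and exotic $\R^4$'s}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Connected sum at infinity joins two open manifolds along a ray in each. For each $m\geq4$, we construct a contractible open set $M\subset\R^m$ whose sums with itself realize continuum many proper homotopy types as the ray varies. When $m=4$, the sums of $M$ with any fixed small exotic $\R^4$ realize continuum many diffeomorphism types, all homeomorphic to $M$. This answers a question of Calcut, Guilbault, and Haggerty and a question of Calcut and Gompf. The sums are distinguished using covering spaces of neighborhoods of infinity.
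\end{abstract}

\maketitle

\section{Introduction}
\label{sec:introduction}

Two open manifolds of the same dimension can be combined by deleting a regular neighborhood of a ray from each and gluing along the exposed hyperplanes. This operation is called connected sum at infinity (CSI), or end sum. Its two principal uses are to build contractible manifolds and to build exotic smoothings of open $4$-manifolds.

Gompf (1985) \cite{gompf} showed that the rays are immaterial when the summands are homeomorphic to $\R^4$. Myers (1999) \cite{myers} showed that they matter in dimension $3$, where rays can knot. Siebenmann conjectured that they can also matter for one-ended summands of higher dimension \cite{cks}. The following is known in that setting.
\begin{enumerate}[label=(\thesection.\arabic*)]
\item\label{itm:ch} Calcut and Haggerty (2014) \cite{ch} proved Siebenmann's conjecture. They gave infinitely many pairs of $4$-manifolds whose sums have more than one proper homotopy type, including pairs with countably infinitely many types.
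\item Calcut and Gompf (2019) \cite{cg} proved that the sum is unique when both ends are Mittag-Leffler. They also found homeomorphic, nondiffeomorphic sums in certain dimensions at least $8$.
\item\label{itm:cgh} Calcut, Guilbault, and Haggerty (2022) \cite{cgh} found pairs of $4$-manifolds whose sums have uncountably many proper homotopy types.
\end{enumerate}

These examples do not reach either principal use of CSI. The invariant in \ref{itm:ch} and \ref{itm:cgh} is the cohomology algebra at infinity, which is the same for all contractible open $m$-manifolds. Accordingly, \cite[Question~1.1]{cgh} asks whether the CSI of contractible open manifolds of dimension $m\geq4$ is well defined up to diffeomorphism or homeomorphism. Likewise, \cite[Question~1.2]{cg}, repeated as \cite[Question~1.2]{cgh}, asks whether the CSI of a one-ended $4$-manifold with a fixed exotic $\R^4$ can depend on the ray.

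We answer both questions with one manifold. Call an open $m$-manifold \emph{small} if each of its compact subsets has a neighborhood that embeds smoothly in $\R^m$.

\begin{maintheorem}
For each $m\geq4$, there is a contractible, one-ended, open set $M\subset\R^m$ with the following property. Fix an open, one-ended $m$-manifold $N$ and a ray $r'\subset N$, and let $r$ range over the rays in $M$.
\begin{enumerate}[label=\textup{(\Alph*)}]
\item\label{main:A} If $\pi_1(N)$ is finitely generated and $N$ is not simply connected at infinity, then the sums $(M,r)\csi(N,r')$ realize $2^{\aleph_0}$ proper homotopy types.
\item\label{main:B} If $N$ is small, simply connected, and not diffeomorphic to $\R^m$, then the sums $(M,r)\csi(N,r')$ realize $2^{\aleph_0}$ diffeomorphism types.
\end{enumerate}
\end{maintheorem}

The cardinal $2^{\aleph_0}$ is the largest possible, since it is the number of rays in $M$. The first two corollaries answer the two questions above.

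\begin{corollary}\label{cor:contractible}
For each $m\geq4$, the CSI of $M$ with itself yields $2^{\aleph_0}$ contractible manifolds, no two of which are proper homotopy equivalent.
\end{corollary}

\begin{corollary}\label{cor:exotic}
Let $m=4$, and let $R$ be any small exotic $\R^4$. The CSI of $M$ and $R$ yields $2^{\aleph_0}$ pairwise nondiffeomorphic manifolds, each homeomorphic to $M$.
\end{corollary}

\begin{corollary}\label{cor:dichotomy}
Let $N$ be a contractible open $m$-manifold, $m\geq4$. If $N$ is an exotic $\R^4$, assume that it is small. Then the diffeomorphism type of the CSI of $M$ and $N$ is independent of the rays if and only if $N$ is diffeomorphic to $\R^m$.
\end{corollary}

Small exotic $\R^4$'s exist in uncountable supply \cite{df}. So, Corollary~\ref{cor:exotic} proves the conjecture in \cite[\S1]{ch} that one-ended $4$-manifolds can have homeomorphic, nondiffeomorphic sums. We prove nothing about exotic $\R^4$'s that are not small. Also, our proof is a counting argument. It gives $2^{\aleph_0}$ rays among which each type of sum occurs at most countably often, but it does not name a particular pair of rays with distinct sums.

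Several ingredients are borrowed. The set $M$ is the complement in $S^m$ of an acyclic continuum, as in Newman's construction \cite{newman}. The continuum is a variant of the Case--Chamberlin curve \cite{cc}. The description of rays by nested cosets is standard \cite[Ch.~16]{geoghegan}, and the related dependence of shape on base points goes back to Borsuk \cite{borsuk}. The counting device in part~\ref{main:B} is that of DeMichelis and Freedman \cite{df}, and part~\ref{main:A} uses a homotopy version of it. Calcut and Gompf \cite[Ex.~3.4(a)]{cg} distinguished high-dimensional sums by whether a cover of a neighborhood of infinity embeds in a sphere. For a small summand there is no compact obstruction to embedding, and we obstruct a \emph{proper} embedding instead.

Section~\ref{sec:notation} collects conventions and preliminary facts. Section~\ref{sec:handlebodies} constructs $M$ and its rays, and Section~\ref{sec:covers} describes the sums near infinity. Sections~\ref{sec:homotopy} and~\ref{sec:smooth} compare the sums up to proper homotopy and up to diffeomorphism. Section~\ref{sec:proof} deduces the Main Theorem and its corollaries. Section~\ref{sec:generalization} extends part~\ref{main:A} to further summands. It also confirms the conjecture in \cite[\S1]{ch} that one-ended manifolds can have proper homotopy equivalent, nonhomeomorphic sums.

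\section{Notation and Definitions}
\label{sec:notation}

Fix $m\geq4$. Our summands are smooth, connected, oriented, second countable $m$-manifolds. The symbol $\approx$ denotes diffeomorphism, with no condition on orientations. Let $\R^m_+$ be closed upper half-space, with boundary $\R^{m-1}$. By a \emph{ray} we mean a smooth, properly embedded copy of $[0,\infty)$. A \emph{neighborhood of infinity} is a set whose complement has compact closure. A one-ended manifold is \emph{simply connected at infinity} if each neighborhood of infinity $V$ contains another one whose loops all contract in $V$.

\begin{definition}[Connected Sum at Infinity]\label{def:CSI}
Let $r\subset M$ and $r'\subset N$ be rays in open $m$-manifolds. Parametrize closed regular neighborhoods $\nu r$ and $\nu r'$ by proper embeddings $e\colon\R^m_+\to M$ and $e'\colon\R^m_+\to N$, where $e$ preserves orientation and $e'$ reverses it. Put $M^\circ:=M-\Int\nu r$ and $N^\circ:=N-\Int\nu r'$. The manifold $(M,r)\csi(N,r')$ is obtained from $M^\circ\sqcup N^\circ$ by identifying $e(x)$ with $e'(x)$ for each $x\in\R^{m-1}$.
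\end{definition}

The sum is smoothed using collars. Its diffeomorphism type depends only on the two manifold/ray pairs \cite[\S2]{ch}. Note that $N$ deformation retracts to $N^\circ$. In particular, a sum of contractible manifolds is contractible.

We need the hyperplane unknotting theorem of Cantrell \cite{cantrell} and Stallings \cite{stallings65}. Proofs in the form stated here, which includes the smooth case $m=4$, appear in \cite[\S6]{cks} and in \cite{cg}.

\begin{theorem}[Cantrell--Stallings]\label{thm:HLT}
Let $m\geq4$. The image of a smooth proper embedding $\R^{m-1}\to\R^m$ is carried to a linear hyperplane by a diffeomorphism of $\R^m$. The same holds for locally flat proper embeddings and homeomorphisms.
\end{theorem}

The next lemma contains Gompf's observation that no exotic $\R^4$ has an inverse under CSI \cite{gompf}.

\begin{lemma}\label{lem:standard}
If $N^\circ$ has a smooth proper embedding in $\R^m$, then $N^\circ\approx\R^m_+$ and $N\approx\R^m$.
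\end{lemma}

\begin{proof}
The image of $N^\circ$ is the closure of one side of a smooth hyperplane. So, $N^\circ\approx\R^m_+$ by Theorem~\ref{thm:HLT}. Thus, $N$ consists of two half-spaces glued by a diffeomorphism of $\R^{m-1}$. This diffeomorphism extends over $\R^m_+$ as a product, so $N\approx\R^m$.
\end{proof}

\begin{definition}[Adapted System]
Let $N$ be one-ended. A cofinal sequence $V_1\supset V_2\supset\cdots$ of neighborhoods of infinity is \emph{adapted} to $e'$ if each $V_k$ is a connected codimension-$0$ submanifold that is closed as a subset of $N$, its boundary is transverse to $\partial\nu r'$, and
\[
(e')^{-1}(V_k)=\{x\in\R^m_+ : |x|\geq k\}.
\]
We then write $V_k^\circ:=V_k\cap N^\circ$.
\end{definition}

\begin{lemma}\label{lem:adapted}
Let $N$ be open and one-ended.
\begin{enumerate}[label=\textup{(\roman*)}]
\item After $e'$ is reparametrized, any given neighborhood of infinity contains an adapted system.
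\item In any adapted system, $V_k^\circ$ is connected and $\pi_1(V_k^\circ)\to\pi_1(V_k)$ is an isomorphism.
\item If $\pi_1(N)$ is finitely generated, then $\pi_1(V_k)$ is the normal closure of a finite set.
\end{enumerate}
\end{lemma}

\begin{proof}
(i) Extend $e'(x)\mapsto|x|^2$ to a smooth proper function $\rho\colon N\to[0,\infty)$. Choose regular values $c_1<c_2<\cdots$ tending to infinity, with $c_1$ large. Let $V_k$ be the unique noncompact component of $\rho^{-1}[c_k,\infty)$. It meets $\nu r'$ in the image of $\{|x|^2\geq c_k\}$, since that image is closed, connected, and noncompact. Now reparametrize $e'$ radially.

(ii) The set $V_k$ is the union of $V_k^\circ$ and the contractible set $V_k\cap\nu r'$. These meet in a copy of $S^{m-2}\times[k,\infty)$, which is simply connected. Apply van Kampen's theorem.

(iii) The space $N/(N-\Int V_k)=V_k/\partial V_k$ is obtained, up to homotopy, by attaching finitely many cells to $N$. So, its fundamental group is finitely generated. It is also obtained by attaching finitely many cells to $V_k$. So, that group is the quotient of $\pi_1(V_k)*F$ by the normal closure of a finite set, where $F$ is free. Hence, $\pi_1(V_k)*F$ is the normal closure of a finite set, and so is its quotient $\pi_1(V_k)$.
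\end{proof}

\section{Nested Handlebodies}
\label{sec:handlebodies}

This section builds $M$ from an endomorphism of a free group and then selects $2^{\aleph_0}$ rays in $M$. Let $G$ be the free group on $a$ and $b$. Define $\varphi\colon G\to G$ by
\[
\varphi(a):=aba^{-2}b^{-1}a,\qquad \varphi(b):=bab^{-2}a^{-1}b,
\]
and put $G_k:=\varphi^k(G)$. Note that $\varphi(G)\subset[G,G]$. A subgroup $J\leq G$ is \emph{malnormal} if $J\cap gJg^{-1}=1$ for each $g\in G-J$.

\begin{lemma}\label{lem:malnormal}
The map $\varphi$ is injective, and each $G_k$ is malnormal in $G$.
\end{lemma}

\begin{proof}
For each letter $x\in\{a^{\pm1},b^{\pm1}\}$, we have
\[
\varphi(x)=x\,y\,x^{-1}\,x^{-1}\,y^{-1}\,x,
\]
where $y\in\{a,b\}$ is the generator other than $x^{\pm1}$. Call these four words \emph{blocks}. As $\varphi(x)$ begins and ends with $x$, no cancellation occurs when $\varphi$ is applied to a reduced word. So, $\varphi$ is injective.

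In a reduced concatenation of blocks, two equal adjacent letters either form the middle of a block or straddle two blocks. In the first case, they are preceded by $a$ or $b$. In the second, they are preceded by $a^{-1}$ or $b^{-1}$. Therefore, a bi-infinite reduced word has at most one decomposition into blocks.

Let $T$ be the Cayley tree of $G$. Let $T_1\subset T$ be the union of the paths that start at a vertex in $G_1$ and spell a block. It is a $G_1$-invariant subtree. Each line in $T_1$ is a concatenation of blocks with endpoints in $G_1$. A nontrivial element of $G_1\cap gG_1g^{-1}$ preserves both $T_1$ and $gT_1$, so its axis lies in both. The two resulting decompositions of the axis coincide. Hence, $G_1\cap gG_1\neq\emptyset$ and $g\in G_1$.

Thus, $G_1$ is malnormal in $G$. Applying $\varphi^i$ shows that $G_{i+1}$ is malnormal in $G_i$. If $G_k\cap gG_kg^{-1}\neq1$, then it follows successively that $g$ lies in $G_1,G_2,\dots,G_k$.
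\end{proof}

\begin{definition}[The Manifold $M$]
A \emph{rose} is a wedge of two circles. Let $H_0\subset S^m$ be a smooth regular neighborhood of a piecewise smoothly embedded rose $\Theta_0$ with vertex $x_0$. Use the petals to identify $\pi_1(H_0,x_0)$ with $G$. Given $\Theta_k\subset H_k$, use general position to embed a rose $\Theta_{k+1}\subset\Int H_k$ with vertex $x_0$ whose petals represent the words $\varphi(a)$ and $\varphi(b)$ in the petals of $\Theta_k$. Let $H_{k+1}\subset\Int H_k$ be a smooth regular neighborhood of $\Theta_{k+1}$. Define
\[
M:=S^m-\bigcap_k H_k,\qquad U_k:=M\cap H_k,\qquad C:=S^m-\Int H_0.
\]
\end{definition}

So, $M$ is an open subset of $S^m-\{x_0\}\approx\R^m$, and $C\subset M$ is a compact submanifold. The $U_k$ are cofinal neighborhoods of infinity in $M$. The map $\pi_1(H_k,x_0)\to G$ is injective with image $G_k$.

\begin{lemma}\label{lem:M}
Each $U_k$ is connected, and $\pi_1(U_k)\to\pi_1(H_k)$ is an isomorphism. The manifold $M$ is contractible and one-ended, and is not simply connected at infinity.
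\end{lemma}

\begin{proof}
For $l>k$, the inclusion $H_k-H_l\to H_k-\Theta_l$ is a homotopy equivalence. The rose $\Theta_l$ has codimension at least $3$. So, $H_k-H_l$ is connected and its inclusion in $H_k$ is an isomorphism on $\pi_1$. Taking the union over $l$ proves the first claim. It follows that $M$ is one-ended. Each $\pi_1(U_l)\to\pi_1(U_0)$ is nontrivial, so $M$ is not simply connected at infinity.

For the same reason, each $S^m-H_k$ is simply connected, and hence so is $M$. As $\varphi(G)\subset[G,G]$, the inclusion $H_{k+1}\to H_k$ is zero on reduced cohomology. By Alexander duality, $S^m-H_k\to S^m-H_{k+1}$ is zero on reduced homology. Thus, $M$ is acyclic and therefore contractible.
\end{proof}

\begin{definition}[Sheet]
Let $p\colon\wt H\to H_0$ be the universal cover, with deck group $G$. A \emph{$k$-sheet} is a component of $p^{-1}(H_k)$.
\end{definition}

\begin{lemma}\label{lem:sheets}
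The following hold for each $k\geq0$.
\begin{enumerate}[label=\textup{(\roman*)}]
\item A compact subset of $\wt H$ meets only finitely many $k$-sheets.
\item Each $k$-sheet contains infinitely many $(k+1)$-sheets.
\item The stabilizer of a $k$-sheet is free of rank $2$. A nontrivial element of $G$ preserves at most one $k$-sheet.
\item There is a smooth proper embedding $\wt H\to\R^m$.
\end{enumerate}
\end{lemma}

\begin{proof}
Claim (i) holds since $p^{-1}(H_k)$ is closed and locally connected. As a $G$-set, the set of $k$-sheets is $G/G_k$. So, (ii) holds since $G_{k+1}\subset[G_k,G_k]$ has infinite index in $G_k$, and (iii) is Lemma~\ref{lem:malnormal}. For (iv), attach an open collar to $H_0$. The result is diffeomorphic to the product of $\R^{m-2}$ and a twice punctured plane. Its universal cover is diffeomorphic to $\R^m$ and contains $\wt H$ as a closed subset.
\end{proof}

Fix a compact exhaustion $D_1\subset D_2\subset\cdots$ of $\wt H$. For each binary string $\sigma$ of length $k$, we choose a $k$-sheet $P_\sigma$. Begin with $P_\emptyset:=\wt H$. Given $P_\sigma$, use Lemma~\ref{lem:sheets}(i) and~(ii) to choose distinct $(k+1)$-sheets $P_{\sigma0},P_{\sigma1}\subset P_\sigma$ that miss $D_{k+1}$. Distinct strings of the same length receive disjoint sheets. Let $G_\sigma\leq G$ be the stabilizer of $P_\sigma$.

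Let $\cS$ be the set of infinite binary sequences. Write $s|k$ for the first $k$ terms of $s\in\cS$. By construction,
\begin{equation}\label{eq:escape}
\text{each compact subset of $\wt H$ misses $P_{s|k}$ for all large $k$.}
\end{equation}

Each $s\in\cS$ gives a ray $r_s\subset M$ as follows. Choose points $z_k\in\partial P_{s|k}$ for $k\geq1$. The manifold $H_k-\Int H_{k+1}$ is connected and carries $\pi_1(H_k)$, so its preimage in $P_{s|k}$ is connected. Join $z_k$ to $z_{k+1}$ by a path in this preimage. By general position, we may assume that the path projects to a neatly embedded arc in $H_k-\Int H_{k+1}$. Concatenate these arcs smoothly, preceded by a short arc outside $H_1$. The resulting ray $r_s$ crosses each $\partial H_k$, $k\geq1$, once and transversely.

Parametrize a thin regular neighborhood $\nu r_s\subset\Int U_0$ by $e_s\colon\R^m_+\to M$ so that $U_1\supset U_2\supset\cdots$ is adapted to $e_s$. Let $\wt e_s\colon\R^m_+\to\wt H$ be the lift whose image contains the $z_k$. Then
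\begin{equation}\label{eq:lift}
\wt e_s(x)\in P_{s|k}\quad\text{whenever } |x|\geq k.
\end{equation}

\section{Sums and Their Covers}
\label{sec:covers}

Fix an open, one-ended $m$-manifold $N$, a ray $r'\subset N$, and a system $V_1\supset V_2\supset\cdots$ adapted to $e'$. For $s\in\cS$, put $M_s^\circ:=M-\Int\nu r_s$ and $U^s_k:=U_k\cap M^\circ_s$. Define
\[
Z_s:=(M,r_s)\csi(N,r')=M_s^\circ\cup N^\circ.
\]
Each $Z_s$ contains $C$. It has the cofinal neighborhoods of infinity
\[
W^s_0:=U^s_0\cup N^\circ=Z_s-\Int C,\qquad W^s_k:=U^s_k\cup V_k^\circ\quad(k\geq1).
\]
For $k\geq1$, we base $W_k^s$, $U_k^s$, and $V_k^\circ$ at the point $e_s(k,0,\dots,0)=e'(k,0,\dots,0)$. Base points are transported along the first coordinate axis. Put $A_k:=\pi_1(V_k^\circ)$.

\begin{lemma}\label{lem:pi1}
For $k\geq1$, the space $W_k^s$ is connected and $\pi_1(W^s_k)=G_{s|k}*A_k$. For $l\geq k$, the map $\pi_1(W_l^s)\to\pi_1(W_k^s)$ is the free product of the inclusion $G_{s|l}\to G_{s|k}$ and the map $A_l\to A_k$.
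\end{lemma}

\begin{proof}
By Lemmas~\ref{lem:adapted}(ii) and~\ref{lem:M}, $U_k^s$ is connected and $\pi_1(U^s_k)\cong\pi_1(H_k)$. Lifting loops at $\wt e_s(k,0,\dots,0)\in P_{s|k}$ identifies this group with $G_{s|k}$. These identifications are compatible, since the lifted base points lie on one lift of the axis. Finally, $U_k^s\cap V_k^\circ\approx S^{m-2}\times[k,\infty)$ is simply connected, so van Kampen's theorem applies.
\end{proof}

The cover $p$ induces a regular cover of $W_0^s$ with deck group $G$, namely
\[
\wt W^s:=p^{-1}(U_0^s)\cup(G\times N^\circ),
\]
where $g\wt e_s(x)$ is identified with $(g,e'(x))$ for $x\in\R^{m-1}$. Write $g\cdot N^\circ$ for $\{g\}\times N^\circ$, and similarly for subsets of $N^\circ$. For a $k$-sheet $P$ with $k\geq1$, define
\[
W^s(P):=\bigl(P\cap p^{-1}(U^s_0)\bigr)\cup\bigcup\,\{g\cdot V_k^\circ : gP_{s|k}=P\}.
\]
This set is connected, because $U_k^s$ carries $\pi_1(H_k)$. By \eqref{eq:lift}, the sets $W^s(P)$ are exactly the components of the preimage of $W_k^s$. We have $gW^s(P)=W^s(gP)$, and
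\begin{equation}\label{eq:meets}
W^s(P)\text{ meets }g\cdot N^\circ\text{ only if }gP_{s|k}=P.
\end{equation}

The next lemma says that an equivariant map out of the cover for $s$ follows the sheets of $s$, even when its target was built from another sequence $t$.

\begin{lemma}\label{lem:track}
Let $h\colon Z_s\to Z_t$ be a proper map with $h(W_k^s)\subset W^t_0$, where $k\geq1$. Let $\wt h\colon W^s(P_{s|k})\to\wt W^t$ be a $G_{s|k}$-equivariant map covering $h$. Then for each $n\geq1$, there is $l\geq k$ such that
\[
\wt h(1\cdot V_l^\circ)\subset W^t(P_{s|n}).
\]
\end{lemma}

\begin{proof}
Choose $l\geq\max(k,n)$ with $h(W^s_l)\subset W^t_n$. The connected set $W^s(P_{s|l})$ contains $1\cdot V_l^\circ$, and $\wt h$ carries it into $W^t(P)$ for some $n$-sheet $P$. By equivariance, $G_{s|l}$ preserves $P$. It also preserves $P_{s|n}$. So, $P=P_{s|n}$ by Lemma~\ref{lem:sheets}(iii).
\end{proof}

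\section{Proper Homotopy Types}
\label{sec:homotopy}

We first show that uncountably many equivalent sums force an equivalence that is standard on a prescribed finite complex.

For each $k\geq1$, suppose given a pointed map $y_k\colon\Gamma_k\to V_k^\circ$ of a finite connected complex. Fix a basis of each group $G_\sigma$, and let $\Theta$ be a rose. Choose pointed maps
\[
\kappa^s_k\colon\Theta\vee\Gamma_k\to W^s_k
\]
that represent the chosen basis of $G_{s|k}$ on $\Theta$ and equal $y_k$ on $\Gamma_k$.

\begin{lemma}\label{lem:match}
Suppose that $Z_s$ has the same proper homotopy type for uncountably many $s$. Then there are distinct $s,t\in\cS$, integers $k\geq j\geq1$, and mutually inverse proper homotopy equivalences $h\colon Z_s\to Z_t$ and $h'\colon Z_t\to Z_s$ such that:
\begin{enumerate}[label=\textup{(\roman*)}]
\item $s|k=t|k$,
\item $h(W_k^s)\subset W_j^t$ and $h'(W_j^t)\subset W^s_1$, and
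\item $h\circ\kappa^s_k$ is freely homotopic to $\kappa_k^t$ in $W_j^t$.
\end{enumerate}
\end{lemma}

\begin{proof}
Let $Z$ be one of these sums, and let $E_1\supset E_2\supset\cdots$ be cofinal open neighborhoods of infinity in $Z$. For each of the given $s$, choose mutually inverse proper homotopy equivalences $f_s\colon Z_s\to Z$ and $f'_s\colon Z\to Z_s$. By properness, we may choose in succession positive integers $i_0$, $j$, $i$, and $k\geq j$ with
\[
f'_s(E_{i_0})\subset W_1^s,\quad f_s(W_j^s)\subset E_{i_0},\quad f'_s(E_i)\subset W^s_j,\quad f_s(W_k^s)\subset E_i.
\]
Increase $k$ so that the restriction of $f'_sf_s$ to $W^s_k$ is homotopic in $W^s_j$ to the inclusion.

Assign to $s$ these four integers, the string $s|k$, and the homotopy class of $f_s\kappa^s_k\colon\Theta\vee\Gamma_k\to E_i$. There are only countably many homotopy classes of maps from a finite complex to a manifold. So, two distinct sequences $s$ and $t$ receive the same data. Put $h:=f'_tf_s$ and $h':=f'_sf_t$. Then (i) and (ii) hold, and in $W_j^t$ we have
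\[
h\kappa_k^s=f'_tf_s\kappa^s_k\simeq f'_tf_t\kappa_k^t\simeq\kappa_k^t.\qedhere
\]
\end{proof}

\begin{proposition}\label{prop:homotopy}
Suppose that $\pi_1(N)$ is finitely generated and $N$ is not simply connected at infinity. Then each proper homotopy type is realized by $Z_s$ for at most countably many $s\in\cS$.
\end{proposition}

\begin{proof}
By Lemma~\ref{lem:adapted}, we may take $V_1$ so small that $A_l\to A_1$ is nontrivial for every $l$. By the same lemma, each $A_k$ is the normal closure of a finite set $B_k$. Let $\Gamma_k$ be a wedge of circles, and let $y_k$ represent $B_k$.

Suppose the proposition fails, and apply Lemma~\ref{lem:match}. Write $F:=G_{t|j}$ and $A:=A_j$. Use the track of the base point under the homotopy in (iii) as a base path. Then $h$ induces a homomorphism
\[
\eta\colon G_{s|k}*A_k=\pi_1(W_k^s)\longrightarrow\pi_1(W^t_j)=F*A.
\]
It restricts to the inclusion on $G_{s|k}=G_{t|k}$, and it carries $B_k$ into $A$.

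Let $q\colon F*A\to F$ be the retraction that kills $A$. Its kernel $K$ is the free product of the conjugates $xAx^{-1}$, $x\in F$. Thus, $K=A*K'$, where $K'$ is generated by the conjugates with $x\neq1$. Let $q'\colon K\to K'$ be the retraction that kills $A$. The homomorphism $q\eta$ kills $B_k$ and hence $A_k$. So, $q'\eta$ is defined on $A_k$, and it too kills $B_k$. Therefore,
\begin{equation}\label{eq:killed}
\eta(A_k)\subset\ker q'\subset K.
\end{equation}

Choose $n>k$ with $s|n\neq t|n$. Choose $l\geq n$ so large that $h(W_l^s)\subset W_n^t$ and the restriction of $h'h$ to $W_l^s$ is homotopic in $W_1^s$ to the inclusion. Let $\bar A_l$ be the image of $A_l$ in $A_k$. Since $h(W_l^s)\subset W_n^t$, Lemma~\ref{lem:pi1} gives $c\in F*A$ with
\begin{equation}\label{eq:conjugate}
\eta(G_{s|l})\cup\eta(\bar A_l)\subset c\,(G_{t|n}*A)\,c^{-1}.
\end{equation}
Write $c=c_0g$, where $c_0\in K$ and $g=q(c)\in F$. Applying $q$ to \eqref{eq:conjugate} gives $G_{s|l}\subset gG_{t|n}g^{-1}$. So, $G_{s|l}$ preserves both $gP_{t|n}$ and $P_{s|n}$. By Lemma~\ref{lem:sheets}(iii),
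\[
gP_{t|n}=P_{s|n}\neq P_{t|n}.
\]
Hence, the coset $gG_{t|n}$ does not contain $1$.

The group $K\cap(G_{t|n}*A)$ is generated by the conjugates $xAx^{-1}$ with $x\in G_{t|n}$. Its conjugate by $g$ therefore lies in $K'$. As $K$ is normal, \eqref{eq:killed} and \eqref{eq:conjugate} give
\[
\eta(\bar A_l)\subset\ker q'\cap c_0K'c_0^{-1}=1.
\]

Thus, $h$ carries each loop in $V_l^\circ$ to a loop that contracts in $W^t_j$. Applying $h'$ shows that each loop in $V_l^\circ$ contracts in $W_1^s$. By Lemma~\ref{lem:pi1}, $A_l\to A_1$ is trivial. This contradicts the choice of $V_1$.
\end{proof}

\section{Diffeomorphism Types}
\label{sec:smooth}

We now turn a diffeomorphism $Z_s\to Z_t$ into a proper embedding of $N^\circ$ in $\R^m$. Smallness enters only through the following lemma.

\begin{lemma}\label{lem:tuck}
Suppose that $N$ is small. Let $t\in\cS$, and let $L\subset N^\circ$ be compact. There are an open set $O\subset Z_t$ containing $L$ and a smooth embedding $\psi\colon O\to M$ such that $\psi$ is the identity on $O\cap M_t^\circ$ and $\psi(O-M_t^\circ)\subset\Int\nu r_t$.
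\end{lemma}

\begin{proof}
Choose a bounded open disk $\Delta\subset\R^{m-1}$ with $L\cap\partial N^\circ\subset e'(\Delta)$. Choose a smooth, compact, convex $m$-ball $B\subset\R^m_+$ whose boundary contains a neighborhood of $\overline\Delta$ in $\R^{m-1}$. Some open neighborhood $N'$ of $L\cup e'(B)$ in $N$ embeds in $S^m$. Regard $N'$ as a subset of $S^m$. Form the connected sum
\[
M':=\bigl(M-\Int e_t(B)\bigr)\cup\bigl(S^m-\Int e'(B)\bigr)
\]
by identifying $e_t(x)$ with $e'(x)$ for $x\in\partial B$. Smooth it using collars that agree along $\Delta$ with those used for $Z_t$.

By the disk theorem, $e'|\partial B$ extends to a diffeomorphism from $B$ to $S^m-\Int e'(B)$. With uniqueness of collars \cite[Ch.~8]{hirsch}, this gives a diffeomorphism $M'\to M$ that is the identity on $M-\Int e_t(B)$. The set
\[
O:=\Int M_t^\circ\cup e_t(\Delta)\cup(N'\cap\Int N^\circ)
\]
is an open submanifold of both $Z_t$ and $M'$. Let $\psi$ be the restriction of the diffeomorphism to $O$.
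\end{proof}

Say that $t\in\cS$ is a \emph{translate} of $s\in\cS$ if some $g\in G$ satisfies $gP_{t|n}=P_{s|n}$ for all $n$. Given $s$ and $g$, there is at most one such $t$. So, $s$ has only countably many translates. Since the sheets of a sequence are nested, an inequality $gP_{t|n}\neq P_{s|n}$ persists when $n$ is increased.

\begin{proposition}\label{prop:relative}
Suppose that $N$ is small and simply connected, and that $t$ is not a translate of $s$. If some diffeomorphism $h\colon Z_s\to Z_t$ is the identity on $C$, then $N\approx\R^m$.
\end{proposition}

\begin{proof}
The map $h$ restricts to a diffeomorphism $W_0^s\to W_0^t$ that fixes $\partial H_0$ pointwise. As $N^\circ$ is simply connected, $\wt W^s$ and $\wt W^t$ are the universal covers. Their common boundary $\partial\wt H$ is connected, since $\partial H_0$ carries $\pi_1(H_0)$. So, $h$ has a unique lift $\wt h\colon\wt W^s\to\wt W^t$ that fixes $\partial\wt H$ pointwise. It is a diffeomorphism, and it is $G$-equivariant by uniqueness. Define
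\[
Q:=\wt h(1\cdot N^\circ).
\]
This is a closed subset of $\wt W^t$ diffeomorphic to $N^\circ$. By Lemma~\ref{lem:track},
\begin{equation}\label{eq:tail}
Q-W^t(P_{s|n})\text{ has compact closure for each }n\geq1.
\end{equation}
By Lemmas~\ref{lem:standard} and~\ref{lem:sheets}(iv), it suffices to find a smooth proper embedding $\Psi\colon Q\to\wt H$.

Let $g\in G$. As $t$ is not a translate of $s$, we have $gP_{t|n}\neq P_{s|n}$ for some $n$. By \eqref{eq:meets}, $g\cdot N^\circ$ misses $W^t(P_{s|n})$. By \eqref{eq:tail}, $Q\cap g\cdot N^\circ=g\cdot L_g$ for a compact set $L_g\subset N^\circ$. Let $\psi_g$ be the embedding that Lemma~\ref{lem:tuck} provides for $L_g$. Define
\[
\Psi(z):=
\begin{cases}
z&\text{if }z\in Q\cap p^{-1}(U_0^t),\\
g\,\wt e_t\bigl(e_t^{-1}\psi_g(w)\bigr)&\text{if }z=(g,w)\text{ with }w\in L_g.
\end{cases}
\]
The two formulas agree where both apply. Near a point of $g\cdot L_g$, the map $\Psi$ is the restriction of a local lift of $\psi_g$. Near any other point, it is the identity. So, $\Psi$ is a smooth immersion. It is injective, since each $\psi_g$ is injective and the sets $g\wt e_t(\Int\R^m_+)$ are disjoint from one another and from $p^{-1}(U_0^t)$.

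It remains to show that $\Psi$ is proper. Let $D\subset\wt H$ be compact. By \eqref{eq:escape}, there is $n\geq1$ with $P_{s|n}\cap D=\emptyset$. The action of $G$ is properly discontinuous, so the set
\[
\Phi:=\{g\in G : g\,\wt e_t(x)\in D\text{ for some }x\text{ with }|x|\leq n\}
\]
is finite. Hence, there is $n'\geq n$ such that $gP_{t|n'}\neq P_{s|n'}$ for all $g\in\Phi$.

Let $z\in Q\cap W^t(P_{s|n'})$. We claim that $\Psi(z)\notin D$. If $z\in p^{-1}(U_0^t)$, then $\Psi(z)=z$ lies in $P_{s|n'}\subset P_{s|n}$, which misses $D$. Otherwise, $z\in g\cdot N^\circ$ for some $g$ with $gP_{t|n'}=P_{s|n'}$, and $\Psi(z)=g\wt e_t(x)$ for some $x\in\R^m_+$. In this case, $g\notin\Phi$ and $gP_{t|n}=P_{s|n}$. If $|x|\leq n$, then $\Psi(z)\notin D$ since $g\notin\Phi$. If $|x|\geq n$, then $\Psi(z)\in gP_{t|n}=P_{s|n}$ by \eqref{eq:lift}. This proves the claim.

Thus, the closed set $\Psi^{-1}(D)$ lies in $Q-W^t(P_{s|n'})$. It is compact by \eqref{eq:tail}. So, $\Psi$ is a proper injective immersion and hence a proper embedding.
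\end{proof}

\begin{proposition}\label{prop:smooth}
Suppose that $N$ is small and simply connected, and that $N\not\approx\R^m$. Then each diffeomorphism type is realized by $Z_s$ for at most countably many $s\in\cS$.
\end{proposition}

\begin{proof}
Suppose there are diffeomorphisms $f_s\colon Z_s\to Z$ for uncountably many $s$. The space of smooth embeddings of the compact manifold $C$ in $Z$ is separable in the $C^1$ topology, and its isotopy classes are open. So, there are only countably many isotopy classes, and uncountably many of the embeddings $f_s|C$ are mutually isotopic. Among their indices, choose $s$ and then choose $t$ that is not a translate of $s$. By isotopy extension \cite[Ch.~8]{hirsch}, some diffeomorphism $f$ of $Z$ satisfies $ff_s|C=f_t|C$. The diffeomorphism $f_t^{-1}ff_s$ contradicts Proposition~\ref{prop:relative}.
\end{proof}

\section{Proof of the Main Theorem}
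\label{sec:proof}

\begin{proof}[Proof of the Main Theorem]
By Lemma~\ref{lem:M}, the open set $M\subset\R^m$ is contractible and one-ended. In case~\ref{main:A}, partition $\cS$ according to the proper homotopy type of $Z_s$. In case~\ref{main:B}, partition it according to the diffeomorphism type of $Z_s$. Each class is countable by Proposition~\ref{prop:homotopy} or~\ref{prop:smooth}. As $\cS$ has cardinality $2^{\aleph_0}$, there are $2^{\aleph_0}$ classes.
\end{proof}

\begin{proof}[Proof of Corollary~\ref{cor:contractible}]
By Lemma~\ref{lem:M}, part~\ref{main:A} applies to $N=M$. Sums of contractible manifolds are contractible.
\end{proof}

\begin{proof}[Proof of Corollary~\ref{cor:exotic}]
Part~\ref{main:B} applies to $N=R$. By the topological case of Theorem~\ref{thm:HLT}, $R^\circ$ is homeomorphic to $\R^4_+$. So, for any ray $r\subset M$, the gluing map $\partial R^\circ\to\partial\nu r$ extends to a homeomorphism $R^\circ\to\nu r$. Together with the identity on $M^\circ$, this is a homeomorphism from the sum to $M$.
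\end{proof}

\begin{proof}[Proof of Corollary~\ref{cor:dichotomy}]
If $N\approx\R^m$, then $N^\circ\approx\R^m_+$ for every ray, by Lemma~\ref{lem:standard}. The preceding argument, carried out smoothly, shows that every sum is diffeomorphic to $M$.

Suppose that $N\not\approx\R^m$. Being contractible, $N$ is one-ended. If it is not simply connected at infinity, then part~\ref{main:A} applies. Now, a contractible open $m$-manifold that is simply connected at infinity is diffeomorphic to $\R^m$ when $m\geq5$ \cite{stallings62} and is homeomorphic to $\R^4$ when $m=4$ \cite{freedman}. So, in the remaining case $N$ is an exotic $\R^4$. It is small by hypothesis, and part~\ref{main:B} applies.
\end{proof}

\section{Generalizations and Further Examples}
\label{sec:generalization}

The rays do not affect a sum of one-ended manifolds when one summand is smoothly collared at infinity by $S^{m-1}$ (see \cite[\S1]{ch} and \cite{cg}). Our manifold $M$ shows that the sphere cannot be replaced there by a manifold of any other homotopy type.

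\begin{proposition}\label{prop:collared}
Let $N$ be the interior of a compact $m$-manifold whose boundary $Y$ is connected and is not a homotopy sphere. For each ray $r'\subset N$, the sums $(M,r)\csi(N,r')$ realize $2^{\aleph_0}$ proper homotopy types.
\end{proposition}

\begin{proof}
If $\pi_1(Y)\neq1$, then part~\ref{main:A} applies. So, let $Y$ be simply connected. By the theorems of Hurewicz and Whitehead, $\pi_i(Y)\neq0$ for some $i$ with $2\leq i\leq m-2$. All rays in $N$ are ambient isotopic, since the end is collared and $m\geq4$ \cite[\S4]{cg}. Thus, we may take $V_k=[k,\infty)\times Y$ and $V_k^\circ=[k,\infty)\times Y^\circ$, where $Y^\circ$ is the complement of an open disk. Choose a pointed map $y\colon S^i\to Y^\circ$ that is essential in $Y$. Put $y_k:=(k,y)\colon S^i\to V_k^\circ$.

Suppose that uncountably many $Z_s$ are proper homotopy equivalent, and apply Lemma~\ref{lem:match} with $\Gamma_k=S^i$. Each $A_k$ is trivial, so $W^s(P_{s|k})$ and $W^t(P_{t|j})$ are the universal covers of $W_k^s$ and $W_j^t$. In both, regard $y_k$ as a map into $1\cdot V_k^\circ$. Lifting the homotopy in Lemma~\ref{lem:match}(iii) selects a lift
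\[
\wt h\colon W^s(P_{s|k})\to W^t(P_{t|j})
\]
of $h$. The part of the homotopy on $\Theta$ shows that $\wt h$ is $G_{s|k}$-equivariant. The part on $S^i$ shows that $\wt hy_k\simeq y_k$.

Choose $n$ with $s|n\neq t|n$. By Lemma~\ref{lem:track} and \eqref{eq:meets}, $\wt h(1\cdot V_l^\circ)$ misses $1\cdot N^\circ$ for some $l\geq k$. By the Tietze extension theorem, the inclusion $1\cdot V_j^\circ\to V_j$ extends to a map $\omega\colon W^t(P_{t|j})\to V_j$ that sends all other points into $V_j\cap\nu r'\approx[j,\infty)\times D^{m-1}$. In $V_j$, we have
\[
y_k=\omega y_k\simeq\omega\wt hy_k\simeq\omega\wt hy_l.
\]
The last map has image in a contractible set, which contradicts the choice of $y$. So, each proper homotopy type occurs for at most countably many $s$.
\end{proof}

Calcut and Gompf \cite[Ex.~3.3]{cg} used the Kirby--Siebenmann class to obtain proper homotopy equivalent, nonhomeomorphic sums. Their summands have boundary or extra ends, and they left the case of open, one-ended summands unresolved. The next example follows their scheme with a Pontryagin class instead. It uses the ladder manifolds of \cite{ch} and does not involve $M$.

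\begin{proposition}\label{prop:pontryagin}
There is a pair of open, one-ended $11$-manifolds having two sums that are proper homotopy equivalent but not homeomorphic.
\end{proposition}

\begin{proof}
For closed $n$-manifolds $Y$ and $Y'$, the ladder manifold $\mathbb L(Y,Y')$ is obtained by joining the \emph{stringers} $[0,\infty)\times Y$ and $[0,\infty)\times Y'$ with an infinite sequence of $0$-surgeries. We use the following computation of its rational cohomology algebra at infinity $H^*_\infty$ \cite[\S3]{ch}. Restriction identifies $H^i_\infty$ with $H^i(Y;\Q)\oplus H^i(Y';\Q)$ for $2\leq i\leq n-1$. Products of such classes in degree $n$ are computed coordinatewise in $H^n(Y;\Q)\oplus H^n(Y';\Q)$, and this group injects into $H^n_\infty$.

Write $S^4$ as a union of hemispheres $D_+\cup D_-$. Let $N_0:=S^4\times\R^7$. Let $N_1$ be the $\R^7$-bundle over $S^4$ whose clutching map $c$ is $24$ times a generator of $\pi_3(SO(7))\cong\Z$. Let $Y_0$ and $Y_1$ be their unit sphere bundles. Rationally, $p_1(Y_0)=0$ and $p_1(Y_1)\neq0$.

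The monoid of degree one self-maps of $S^6$ has $\pi_3\cong\pi_9(S^6)\cong\Z_{24}$ and $\pi_4\cong\pi_{10}(S^6)=0$. So, $c$ and its pointwise inverse extend to maps of $D_-$ into this monoid. Both products of the two extensions are null-homotopic rel boundary. Extending radially gives mutually inverse proper homotopy equivalences between $N_0$ and $N_1$. These maps and their homotopies fix $D_+\times\R^7$ pointwise and preserve $D_-\times\R^7$.

Cap $\mathbb L(Y_0,Y_1)$ with the two unit disk bundles. The result is an open, one-ended manifold obtained from $N_0\sqcup N_1$ by $0$-surgeries. For $i=0,1$, let $X_i$ be its sum with another copy of $N_1$, using a straight ray in the stringer on $Y_i$. Perform all surgeries and sums inside the copies of $\Int D_+\times\R^7$. By the preceding paragraph, replacing every $N_1$ with $N_0$ does not change the proper homotopy type of $X_i$. After this replacement, the two sums are diffeomorphic by exchanging the stringers. So, $X_0$ and $X_1$ are proper homotopy equivalent.

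The manifolds $X_0$ and $X_1$ have neighborhoods of infinity $\mathbb L(Y_0\cs Y_1,Y_1)$ and $\mathbb L(Y_0,Y_1\cs Y_1)$ respectively \cite[\S\S4,~6]{ch}. By the computation above and Poincar\'e duality, the subspace $p_1\cup H^6_\infty$ of $H^{10}_\infty$ has dimension $2$ for $X_0$ and dimension $1$ for $X_1$. Homeomorphisms preserve rational Pontryagin classes \cite{novikov,ks}. Hence, $X_0$ and $X_1$ are not homeomorphic.
\end{proof}

\end{document}
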